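\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cE}{{\cal E}}
\newcommand{\sA}{{\sf A}}
\newcommand{\one}{{\bf 1}}
\newcommand{\wt}{\widetilde}

\title{\Large The Spatially Homogeneous Boltzmann Equation for Bose-Einstein Particles: A One-Sided Maximum Principle and Uniqueness before and after Condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
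We study isotropic measure-valued solutions of the Boltzmann equation for bosons with hard sphere interaction. Although these solutions can blow up and condense, we show that the inequality
$$f(x)\le\big[1+10^{-3}\log\big(1+K(x-z)\big)\big]^{1/3}f(z),\qquad 0<z<x,$$
for the density as a function of energy is propagated for all time, with the same $K$. Every positive Lipschitz function that decreases for large $x$ satisfies it for some $K$. This gives global solutions with the Oleinik-type bound $\partial_xf\le Kf$, for data of any size and temperature. We then prove that two solutions with such a bound can separate only at the instant when the condensate appears. Hence an arbitrarily small initial condensate makes the Cauchy problem globally well posed in this class. Without an initial condensate, global uniqueness holds for a residual set of integrable data. No monotonicity and no Rayleigh-Jeans behavior is assumed. The proofs use a two-point inequality for the cubic collision integral, a contraction property of the collisions with the condensate, and the convex-positivity of the cubic term.

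{\bf Key words}: Bose-Einstein particles, hard spheres, condensation, modulus of continuity, uniqueness.
\end{abstract}

\section{Introduction}

A dilute homogeneous gas of bosons is modelled by the equation of Nordheim \cite{No} and Uehling and Uhlenbeck \cite{UU}. For hard spheres, in the normalization of \cite{CL}, it reads
$$\partial_tf=\int_{{\mathbb R}^3\times{\mathbb S}^2}\frac{|({\bf v-v}_*)\cdot\omega|}{(4\pi)^2}
\big(f'f_*'(1+f+f_*)-ff_*(1+f'+f_*')\big)\dd\omega\dd{\bf v}_*.$$
If $f$ depends only on $t$ and the energy $x=|{\bf v}|^2/2$, then, with $x_*=y+z-x$,
\begin{equation}\label{eq}
\begin{split}
\partial_tf(x)=\iint_{y,z,x_*>0}&\frac{\sqrt{\min\{x,x_*,y,z\}}}{\sqrt x}
\Big(f(y)f(z)\big(1+f(x)+f(x_*)\big)\\
&-f(x)f(x_*)\big(1+f(y)+f(z)\big)\Big)\dd y\dd z .
\end{split}
\end{equation}

Lu \cite{Lu04} constructed global measure-valued solutions of Eq.\eqref{eq}. Blow-up and condensation in finite time were proved in \cite{EV14,EV15,Lu13}. Cai and Lu \cite{CL} showed that every datum of positive mass and energy has a solution that converges strongly to equilibrium at an algebraic rate; see \cite{CL2,LL} for a wider range of kernels.

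These solutions come from compactness, and much less is known about whether the equation determines them. Uniqueness holds for bounded solutions \cite{BE,LiLu} and for isotropic solutions with a finite moment of order $-1/2$ \cite{Lu14}. Global uniqueness was proved in \cite{Cai} for certain kernels under which no condensate forms. All these classes exclude a condensate. The evolution of the condensed gas was described formally in \cite{ST,Sp}, and local classical solutions near equilibrium for its three-wave part were constructed in \cite{E1,E2}. Here we prove uniqueness in the condensed phase for the full equation and large data.

We first fix notation. Measures are nonnegative Borel measures on $[0,\infty)$, and $M_p(F)=\int x^p\dd F$. The mass and energy are $N=M_0$ and $E=M_1$. For $x,y,z>0$ let
$$W(x,y,z)=\frac{\sqrt{\min\{x,x_*,y,z\}}}{\sqrt{xyz}}\,\one_{\{x_*>0\}} .$$
If $x_*>0$ and exactly one of $x,y,z$ vanishes, $W$ is the inverse square root of the product of the other two. In the remaining cases $W=0$. Put
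$$\Delta\vp=\vp(x)+\vp(x_*)-\vp(y)-\vp(z),\quad \cK[\vp]=W\Delta\vp,\quad
\cJ[\vp](y,z)=\frac12\int_0^{y+z}\cK[\vp]\sqrt x\dd x .$$

\begin{definition}[\cite{Lu04,CL}]\label{def1}
A family $\{F_t\}_{t\ge0}$ of measures is a conservative solution of Eq.\eqref{eq} if its mass and energy are finite and constant, and for every $\vp\in C_b^2([0,\infty))$ the function $t\mapsto\int\vp\dd F_t$ is $C^1$ with
\begin{equation}\label{weak}
\frac{\rm d}{{\rm d}t}\int\vp\dd F_t=\int\cJ[\vp]\dd^2F_t+\int\cK[\vp]\dd^3F_t .
\end{equation}
\end{definition}

{\bf Condensation Time.} Write $n(t)=F_t(\{0\})$ and $\kappa=\sqrt{NE}$. The function $e^{\kappa t}n(t)$ is non-decreasing \cite[Lemma 5.2]{CL}. So $n(t)>0$ for all $t$ larger than
$$t_c=t_c(F)=\inf\{t\ge0: n(t)>0\}\in[0,\infty].$$

{\bf Admissible Solutions.} We work in a class defined by a one-sided bound, in analogy with Oleinik's condition for conservation laws \cite{Ol}.

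\begin{definition}\label{def2}
A conservative solution is admissible if
$${\rm d}F_t(x)=n(t)\dd\delta_0(x)+f(x,t)\sqrt x\dd x$$
and for each $T<\infty$ there is $K<\infty$ such that, for all $t\le T$, $M_2(F_t)\le K$ and $x\mapsto e^{-Kx}f(x,t)$ is non-increasing on $(0,\infty)$.
\end{definition}

We always take $f$ right-continuous in $x$. The definition permits every power singularity of finite mass at $x=0$.

\begin{assumption}\label{ass}
${\rm d}F_0=n_0\dd\delta_0+f_0(x)\sqrt x\dd x$ has finite mass and second moment, and for some constant $C_0$
$$f_0(x)\le\min\{C_0,\,1+C_0(x-z)\}f_0(z)\qquad\forall\,0<z<x .$$
\end{assumption}

The inequality holds if $f_0$ is positive and Lipschitz on some $[0,R]$ and non-increasing on $[R,\infty)$. It also holds if $f_0=ge^h$ with $g$ non-increasing and $h$ bounded and Lipschitz. Such functions are dense among the nonnegative functions in $L^1((1+x^2)\sqrt x\dd x)$.

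{\bf Main Results.} Let
$$\Omega(s)=\big(1+10^{-3}\log(1+s)\big)^{1/3},\qquad s\ge0 .$$

\begin{theorem}\label{thm1}
Let $F_0$ satisfy Assumption \ref{ass} and choose $K$ with $\Omega(K)\ge1+C_0$. Then there is an admissible solution with initial datum $F_0$ such that
\begin{equation}\label{mod}
f(x,t)\le\Omega\big(K(x-z)\big)f(z,t)\qquad\forall\,0<z<x,\quad\forall\,t\ge0 ,
\end{equation}
and $M_2(F_t)\le(1+M_2(F_0))e^{Ct}$ with $C=C(N,E)$. The same is true for any $K>0$ for which \eqref{mod} holds at $t=0$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $F_t,\wt F_t$ be admissible solutions.

{\rm(I)} If $F_{t_1}=\wt F_{t_1}$ and $F_{t_1}(\{0\})>0$, then $F_t=\wt F_t$ for all $t\ge t_1$.

{\rm(II)} If $F_0=\wt F_0$, then $t_c(F)=t_c(\wt F)$, and $F_t=\wt F_t$ for all finite $t\le t_c$.
\end{theorem}

\begin{theorem}\label{thm3}
{\rm(I)} Let $F_0$ satisfy Assumption \ref{ass} with $n_0>0$. Then it has exactly one admissible solution $F_t$ on $[0,\infty)$. Suppose $F_0^j\to F_0$ weakly, where the $F_0^j$ have bounded second moments and satisfy Assumption \ref{ass} with a common $C_0$, with or without a condensate. Then the solutions $F^j_t$ of Theorem \ref{thm1}, taken with a common $K$, converge weakly to $F_t$, locally uniformly in $t$.

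{\rm(II)} For $K>0$ let $X_K$ be the closed cone of nonnegative functions in $L^1((1+x^2)\sqrt x\dd x)$ that satisfy the inequality in \eqref{mod}. For all $f_0$ in a dense $G_\delta$ subset of $X_K$, the datum $f_0\sqrt x\dd x$ has exactly one admissible solution on $[0,\infty)$.
\end{theorem}

\begin{remark}
(1) By \eqref{mod}, $\partial_xf\le Kf$ and $f\le Cx^{-3/2}$ uniformly in time. Also, every pointwise limit of rescalings $a_jf(\lambda_jx,t_j)$ with $\lambda_j\to0$ is non-increasing. Thus a blow-up profile cannot oscillate, however much the datum does.

(2) Both phases occur. For $n_0=0$ and $f_0=R^{-3/2}e^{-x/R}+e^{-x}$ with $R$ small, Lemmas \ref{flux} and \ref{cond} give $0<t_c\le CR$.

(3) Two questions are not settled here. First, for a given datum without condensate, we do not exclude branching at the single instant $t_c$. Theorem \ref{thm3}(II) excludes it generically, but says nothing about any particular bounded datum. Second, uniqueness is proved among admissible solutions. We do not show that every conservative solution, for instance the one built in \cite{CL}, is admissible.

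(4) The idea of propagating one unbounded modulus for a scale-invariant nonlocal equation is due to Kiselev, Nazarov and Volberg \cite{KNV}. The main new step here is the two-point inequality of Section 2. The $L^1$ distance of tail functions was used for coagulation in \cite{FL}, and the equivalent Wasserstein distance for the classical Boltzmann equation in \cite{FM}. The category argument for Theorem \ref{thm3}(II) goes back to Orlicz \cite{Or}.
\end{remark}

Section 2 proves the two-point inequality, and Section 3 deduces Theorem \ref{thm1} from it. Section 4 estimates the distance between two admissible solutions. Section 5 bounds the flux of particles to low energy and completes the proofs of Theorems \ref{thm2} and \ref{thm3}. The Appendix contains elementary facts about $\cJ$, $\cK$ and $\Omega$.

\section{A Two-Point Inequality for the Collision Integral}

Fix $K,\eta>0$ and put $\sA(s)=\Omega(\eta+Ks)$. This function is increasing, $\sA(0)>1$, and $\log\sA$ is concave. Throughout this section $f\ge0$ is a bounded function on $[0,\infty)$ with compact support such that
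\begin{equation}\label{obey}
f(y')\le\sA(y'-y)f(y)\qquad\forall\,0\le y\le y' .
\end{equation}
We call $0\le z<x$ a \emph{contact pair} if $f(x)=\sA(x-z)f(z)>0$. Since the letter $z$ is now taken, the outgoing energies are denoted $y,y'$, and $x_*=y+y'-x$.

We begin with the cubic integral without its weight:
$$q(x)=\iint_{y,y',x_*>0}\Big(f(y)f(y')\big(f(x)+f(x_*)\big)-f(x)f(x_*)\big(f(y)+f(y')\big)\Big)\dd y\dd y' .$$

\begin{lemma}\label{dec}
If $f(x)>0$, then $q(x)=S(x)+f(x)H(x)$, where $H=H_1+H_2-H_3$ and
\begin{align*}
S(x)&=\iint_{y,y'>x}f(y)f(y')f(x_*)\dd y\dd y',\\
H_1(x)&=2\int_0^x\Big(\frac{f(x-s)}{f(x)}-1\Big)\int_x^\infty f(v)f(v-s)\dd v\dd s,\\
H_2(x)&=\int_0^xf(y)b(x,y)\dd y,\quad
b(x,y)=\int_0^{x-y}f(y+s)\frac{f(x-s)}{f(x)}\dd s-2\int_y^xf,\\
H_3(x)&=\iint_{y+y'<x}f(y)f(y')\dd y\dd y' .
\end{align*}
\end{lemma}

\begin{proof}
After renaming variables, the three terms of $q$ that contain $f(x)$ add up to
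$$f(x)\iint f(y)f(y')\big(\one_{\{y+y'>x\}}-\one_{\{y'<x+y\}}-\one_{\{y<x+y'\}}\big)\dd y\dd y' .$$
The bracket equals $-\one_{\{y+y'<x\}}-\one_{\{|y-y'|<x\}}$ almost everywhere. The first indicator gives $H_3$. The second gives the negative term of $H_1$ when $y\vee y'>x$, and that of $H_2$ otherwise. The remaining term $f(y)f(y')f(x_*)$ gives $S$ or the positive term of $H_1$ or $H_2$, according as two, one or none of $y,y'$ exceed $x$.
\end{proof}

\begin{proposition}\label{flat}
Let $0<z<x$ be a contact pair, $d=x-z$, and
$$\Sigma=\iint_{z<v<v'<v+d}f(v)f(v')\dd v\dd v' .$$
Then $H(x)\le\lambda H(z)+\Sigma$ for all $1\le\lambda\le\sqrt{x/z}$.
\end{proposition}

\begin{proof}
By homogeneity assume $f(z)=1$. Put
$$A=f(x)=\sA(d),\quad B=\sA(x),\quad\theta=\frac BA,\quad\tau=1-\frac1\theta,\quad
\mu=\lambda-1\le\frac d{2z},\quad G=\int_0^zf .$$
From \eqref{obey},
\begin{equation}\label{facts}
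1\le f\le A\ \text{ on }[z,x],\qquad f\ge\frac1\theta\ \text{ on }[0,x],\qquad
f(y')\le Bf(y)\ \text{ if }0\le y'-y\le x .
\end{equation}
In particular $z\le\theta G$. Split $f=p+r$ with $r=(f-1)_+\one_{[0,z]}$, so that $p\le1$ on $[0,z]$ and $p\le A$ on $[0,x]$. Define
$$\delta(y)=f(y)-\frac{f(y+d)}A\quad(y\ge0),\qquad
\delta_p(y)=p(y)-\frac{p(y+d)}A\quad(0\le y\le z).$$
Then $\delta\ge0$ by \eqref{obey}. Also $\delta_p\ge0$: either $p(y)=1$, or $p(y)=f(y)$ and $\delta_p(y)\ge\delta(y)$. So the following integrals are nonnegative:
\begin{align*}
D_0&=2\int_0^zr(y)\int_0^\infty f(y+s)\delta(z+s)\dd s\dd y,\\
D_1&=2\int_0^z\delta_p(z-s)\int_x^\infty f(v)f(v-s)\dd v\dd s,\\
D_2&=\int_0^zf(y)\int_0^{z-y}f(y+s)\delta_p(z-s)\dd s\dd y .
\end{align*}

{\bf Step 1.} We prove that
\begin{equation}\label{s1}
H(z)-H(x)\ge D_0+D_1+D_2+(2-5\tau B^2)\,dG .
\end{equation}
In $H_1$ split the factors $f(z-s)$ and $f(x-s)$ as $p+r$. The $r$-parts contribute exactly $D_0$ to $H_1(z)-H_1(x)$. In the rest of $H_1(x)$ the integrand is nonpositive, so we may discard $s>z$. This leaves
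$$H_1(z)-H_1(x)\ge D_0+D_1-2\int_0^z\big(1-p(z-s)\big)\int_z^xf(v)f(v-s)\dd v\dd s .$$
The subtracted term is at most $2\tau Ad(G+Az)\le4\tau B^2dG$.

For $z<y<x$ we have $b(x,y)\le0$. For $y<z$ split the same factors as before. The $r$-parts contribute $\int_0^{z-y}r(z-s)\delta(y+s)\dd s\ge0$ to $b(z,y)-b(x,y)$. In the $p$-part of $b(x,y)$, the range $s>z-y$ contributes at most $\int_z^xf$. Therefore
$$b(z,y)-b(x,y)\ge\int_0^{z-y}f(y+s)\delta_p(z-s)\dd s+\int_z^xf ,$$
and $H_2(z)-H_2(x)\ge D_2+dG$. Finally
$$H_3(x)-H_3(z)\ge\int_0^zf(y)\int_{z-y}^{x-y}f(y')\dd y'\dd y\ge(1-\tau)dG .$$
The three estimates add up to \eqref{s1}.

{\bf Step 2.} We bound $H(z)$ from below. By \eqref{facts} for $v-s<z$, and by the Cauchy-Schwarz inequality for $v-s>z$,
$$H_1(z)\ge2\int_0^zr(y)\int_0^{z-y}f(y+s)f(z+s)\dd s\dd y-2\tau z\Big(BG+\int_z^\infty f^2\Big).$$
Next, using the symmetry $s\mapsto z-y-s$,
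\begin{align*}
b(z,y)&=\int_0^{z-y}\big(f(y+s)-1\big)\big(f(z-s)-1\big)\dd s-(z-y)\\
&\ge-2\int_0^{z-y}f(y+s)\big(1-p(z-s)\big)\dd s-z .
\end{align*}
Since $f(y)\le r(y)+1$ on $[0,z]$, we get
\begin{align*}
H_2(z)&\ge-2\int_0^zr(y)\int_0^{z-y}f(y+s)\big(1-p(z-s)\big)\dd s\dd y-(1+2\tau)zG,\\
H_3(z)&\le G^2\le2\int_0^zr(y)\int_0^{z-y}f(y+s)\dd s\dd y+2zG .
\end{align*}
Hence $-H(z)\le\cE+(3+4\tau B)zG+2\tau z\int_z^\infty f^2$, where
$$\cE=2\int_0^zr(y)\int_0^{z-y}f(y+s)e(s)\dd s\dd y,\qquad e(s)=\big(2-f(z+s)-p(z-s)\big)_+ .$$
Together with \eqref{s1} this gives
\begin{equation}\label{s2}
\lambda H(z)-H(x)\ge D_0+D_1+D_2-\mu\cE+\Big(\frac12-7\tau B^2\Big)dG-\tau d\int_z^\infty f^2 .
\end{equation}

{\bf Step 3.} We show that for $0<s\le z$,
\begin{equation}\label{s3}
e(s)\le\min\{1+\tau,\ \theta\,\Gamma(s)\},\qquad\Gamma(s)=\sum_{1\le j<s/d}\delta(z+s-jd).
\end{equation}
In particular $e(s)=0$ for $s\le d$. The first bound follows from $p(z-s)\ge1-\tau$. For the second, write $s=s_0+Jd$ with $0<s_0\le d$ and an integer $J\ge0$, and let $\beta=A/\sA(d-s_0)\ge1$. Comparing with $f(x)=A$ and using the concavity of $\log\sA$, we find
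$$f(z+s_0)\ge\beta,\qquad f(z-s_0)\ge A/\sA(d+s_0)\ge1/\beta .$$
Iterating the identity $f(y+d)=A(f(y)-\delta(y))$ gives
$$A^{-J}f(z+s)\ge\beta-\Gamma(s)\ge\beta(1-\Gamma(s)),\qquad m:=p(z-s)\ge A^{-J}/\beta .$$
Thus $mf(z+s)\ge1-\Gamma(s)$. As $m\ge1/\theta$,
$$f(z+s)+m\ge m+\frac1m-\frac{\Gamma(s)}m\ge2-\theta\,\Gamma(s),$$
which proves \eqref{s3}.

For $0<\ell\le z$ let $\cE_\ell$ be the part of $\cE$ with $s\le\ell$. At most $\ell/d$ indices $j$ occur there, and for each of them $f(y+s)\le Bf(y+s-jd)$. Consequently
\begin{equation}\label{s3b}
\mu\cE_\ell\le\frac{\theta B\ell}{2z}D_0 .
\end{equation}

By Lemma \ref{dich}, either $\tau B^2=B(B-A)\le1/14$ or $72B^7d\le(1-1/A)z$. In each case we show that the right side of \eqref{s2} is at least $-\Sigma$.

{\bf Step 4.} Suppose $\tau B^2\le1/14$. We claim that $\mu\cE\le D_0+D_2$. If $d\ge z$ then $\cE=0$. So let $d<z$, in which case $\mu\le\sqrt2-1<5/12$. By \eqref{s3b} with $\ell=z$,
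$$D_0\ge\frac{2(1-\tau)^2}A\,\mu\cE\ge\frac6{5A}\,\mu\cE .$$
Let $I=\iint_{d<s<z-y}r(y)f(y+s)\dd s\dd y$. By \eqref{s3}, $\mu\cE\le\frac56(1+\tau)I$. For $s>d$ we have $\delta_p(z-s)\ge1-\tau-1/A$. Hence
$$D_2\ge\Big(1-\tau-\frac1A\Big)_+I\ge\frac{6(1-\tau-1/A)}{5(1+\tau)}\,\mu\cE\ge\Big(1-\frac6{5A}\Big)\mu\cE ,$$
and the claim follows. The coefficient of $dG$ in \eqref{s2} is nonnegative. Finally, \eqref{obey} and \eqref{facts} give $\Sigma\ge\frac dA\int_x^\infty f^2$ and $\Sigma\ge d^2/2$. So
$$\tau d\int_z^\infty f^2\le\tau(A+2A^2)\Sigma\le\Sigma .$$

{\bf Step 5.} Suppose $72B^7d\le(1-1/A)z$, and take $\ell=z/(2B^2)$. Then $\mu\cE_\ell\le D_0$ by \eqref{s3b}, and
$$\Pi:=\int_0^\ell\delta_p(z-s)\dd s\ge\Big(1-\frac1A\Big)\int_{z-\ell}^zp-d\ge36B^4d-d\ge18B^4d .$$
If $z-y>\ell$, then \eqref{facts} shows that $f(y+s)\ge B^{-1}\sup_{\ell<s'<z-y}f(y+s')$ for $s\le\ell$. Since $e\le2$,
$$\mu(\cE-\cE_\ell)\le\frac{2dB}\Pi D_2\le\frac19D_2 .$$
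Restricting $D_2$ to $y\le z/2$, $s\le\ell$, and $D_1$ to $s\le\ell$, we get from \eqref{facts}
$$D_2\ge\frac\Pi B\int_0^{z/2}f\ge\frac{\Pi G}{2B^2}\ge9B^2dG,\qquad
D_1\ge\frac{2\Pi}B\int_x^\infty f^2\ge d\int_x^\infty f^2 .$$
Also $d\int_z^xf^2\le A^2dz\le B^2dG$. Thus $\frac89D_2$ absorbs both $7\tau B^2dG$ and $\tau d\int_z^xf^2$, and the right side of \eqref{s2} is nonnegative.
\end{proof}

We now restore the weight. For $\ep>0$ let $w(x)=\sqrt{x+\ep}$. Let $Q_\ep(f)$ be the right side of Eq.\eqref{eq} with the weight $\sqrt{\min\{\cdots\}}/\sqrt x$ replaced by $w(\min\{\cdots\})/w(x)$.

\begin{proposition}\label{contact}
At every contact pair $0\le z<x$,
$$\frac{Q_\ep(f)(x)}{f(x)}<\frac{Q_\ep(f)(z)}{f(z)} .$$
\end{proposition}

\begin{proof}
Let $\sigma$ be the measure on $[0,\infty)$ with $\sigma([0,a])=w(a)$. Let $H^a(x)$ denote the function $H$ of Lemma \ref{dec}, formed with $f(a+\cdot)$ and evaluated at $x-a$. Write $w(\min\{\cdots\})$ as an integral against $\sigma$. Since $S$ is unchanged by the shift, the cubic part $Q^{(3)}$ of $Q_\ep(f)$ satisfies
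$$\frac{Q^{(3)}(x)}{f(x)}=\frac{S(x)}{f(x)}+\frac1{w(x)}\int_{[0,x]}H^a(x)\dd\sigma(a).$$

In $S(x)$ substitute $y=v+d$ and use $f(v+d)/f(x)\le f(v)/f(z)$. This gives
$$\frac{S(z)}{f(z)}-\frac{S(x)}{f(x)}\ge\int_z^\infty\!\!\int_z^xf(v)\frac{f(y')}{f(z)}f(v+y'-z)\dd y'\dd v\ge\Sigma .$$
For $a<z$ we have $\lambda:=w(x)/w(z)\le\sqrt{(x-a)/(z-a)}$, so Proposition \ref{flat} gives $H^a(x)\le\lambda H^a(z)+\Sigma$. For $z\le a\le x$ we have $H^a(x)\le0$, because $f\le f(x)$ on $[a,x]$. Also $H^z(z)=0$. Since $\sigma([0,z))\le w(x)$, we conclude that $Q^{(3)}(x)/f(x)\le Q^{(3)}(z)/f(z)$.

The quadratic part is $Q^+(x)-\nu(x)f(x)$, where
\begin{align*}
Q^+(x)&=\iint_{y+y'>x}\min\Big\{1,\frac{w(\min\{y,y',y+y'-x\})}{w(x)}\Big\}f(y)f(y')\dd y\dd y',\\
\nu(x)&=\int_0^\infty f(v)\Big(\frac1{w(x)}\int_{[0,x\wedge v]}(x+v-2a)\dd\sigma(a)\Big)\dd v .
\end{align*}
Clearly $Q^+$ is non-increasing, and $Q^+(z)\ge(\int_z^xf)^2>0$. The function $\nu$ is non-decreasing. Indeed, for $x>v$ each $(x+v-2a)/w(x)$ increases with $x$. For $x<v$ the bracket equals $v-x+2w(x)^{-1}\int_0^xw$, whose derivative is $1-w(x)^{-3}\int_0^xw\ge0$. As $f(x)>f(z)$, the quadratic part satisfies the strict inequality.
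\end{proof}

\section{Existence of Admissible Solutions}

For two measures put
$${\sf d}(F,\wt F)=|N(F)-N(\wt F)|+\int_0^\infty\big|F((y,\infty))-\wt F((y,\infty))\big|\dd y .$$
On sets where $M_0+M_2$ is bounded, this distance metrizes weak convergence.

\begin{lemma}\label{comp}
Let $F^j_t$ be conservative solutions on $[0,T]$ that have bounded masses and satisfy the conditions of Definition \ref{def2} with a common $K$. Then a subsequence converges in ${\sf d}$, uniformly on $[0,T]$, to a conservative solution that satisfies the same conditions. If \eqref{mod} holds for all $j$, it holds for the limit.
\end{lemma}

\begin{proof}
By \eqref{lip}, the functions $\int\vp\dd F^j_t$ are equi-Lipschitz in $t$ for each $\vp\in C_c^2([0,\infty))$. The Arzel\`a-Ascoli theorem gives a convergent subsequence. For $\vp\in C_b^2$, the functions $\cK[\vp]$ and $(1+\sqrt y+\sqrt z)^{-1}\cJ[\vp]$ are bounded and continuous \cite[Remark 1.3]{CL}. So the time-integrated form of \eqref{weak} passes to the limit for $\vp\in C_c^2$.

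By cutting off, using \eqref{lip} and dominated convergence, it extends to $\vp\in C_b^2$ and to $\vp(x)=x$. This gives the conservation laws. For $\vp\in C^2_b$ the right side of \eqref{weak} is continuous in $t$, which gives the $C^1$ property. Finally, $e^{-Kx}f^j(x,t)$ is monotone and locally uniformly bounded on $(0,\infty)$. Helly's theorem yields the statements about the density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\Omega$ is concave and increasing, $\Omega(Ks)\ge\min\{C_0,1+C_0s\}$. Thus \eqref{mod} holds at $t=0$, and this is the only inequality for $f_0$ that we use.

{\bf Step 1.} Let $0<\ep<1$ and $L=1/\ep$. For $0\le x\le L$ put
$$f^\ep_0(x)=\frac1\ep\int_\ep^{2\ep}f_0(x+s)\dd s+c_\ep(\ep-x)_++\ep e^{-x},\qquad
c_\ep\int_0^\ep(\ep-x)w(x)\dd x=n_0 .$$
The functions satisfying \eqref{mod} form a convex cone. It is invariant under left shifts and contains all nonnegative non-increasing functions. So $f_0^\ep$ is continuous, positive, and satisfies \eqref{mod}.

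We solve $\partial_tf^\ep=Q_\ep(f^\ep)$ in $C([0,L])$, extending $f^\ep$ by zero beyond $L$. The right side is a bounded polynomial map, so a local solution exists. It stays positive because the loss terms contain the factor $f^\ep(x)$. We have $\int_0^\infty wQ_\ep(f^\ep)=0$, and $Q_\ep(f^\ep)\ge0$ on $(L,\infty)$. Hence $\int wf^\ep$ does not increase, and $\int f^\ep\le C/\sqrt\ep$. The gain terms are at most $(1+2\|f^\ep\|_\infty)(\int f^\ep)^2$, so the solution is global.

{\bf Step 2.} Fix $\eta>0$ and let $\sA(s)=\Omega(\eta+Ks)$. The continuous function
$$t\mapsto\max_{0\le z\le x\le L}\frac{f^\ep(x,t)}{\sA(x-z)f^\ep(z,t)}$$
is less than $1$ at $t=0$. Suppose it reaches $1$, and consider the first such time. Since $\sA(0)>1$, the maximum is attained at a contact pair $z<x$. There $\partial_t\log f^\ep(x)\ge\partial_t\log f^\ep(z)$, which contradicts Proposition \ref{contact}. Letting $\eta\to0$, we see that $f^\ep$ satisfies \eqref{mod} for all $t$.

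{\bf Step 3.} Let ${\rm d}F^\ep_t=f^\ep(x-\ep,t)\sqrt x\dd x$ on $[\ep,L+\ep]$. In this variable, $Q_\ep$ is the collision integral of Eq.\eqref{eq} without the collisions that involve an energy below $\ep$. Define $\cK_\ep,\cJ_\ep$ by inserting the factor $\one_{\{x\wedge x_*\ge\ep\}}$ in $W$. Then \eqref{weak} holds for $F^\ep_t$ with $\cK_\ep,\cJ_\ep$ if $\vp$ is supported in $[0,L]$. It holds with ``$\le$'' if $\vp\ge0$.

In particular, mass and energy do not increase. For $\vp=x^2$ we have $\Delta\vp\le2yz$, so Lemma \ref{ker} gives $\cK_\ep[\vp]\le4(y+z)$ and $\cJ_\ep[\vp]\le2yz\sqrt{y\vee z}$. Therefore $\frac{\rm d}{{\rm d}t}M_2(F^\ep_t)\le C(1+M_2(F^\ep_t))$.

Let $\vp\in C_c^2$. If $0<x_*<\ep\le x,y,z$, then $x\ge y\vee z$ and
$$|\cK[\vp]|\le C_\vp\frac{\sqrt\ep\,\min\{y\wedge z,\,yz\}}{(y\vee z)\sqrt{y\wedge z}}\le C_\vp\sqrt\ep .$$
For $y,z\ge\ep$ we have $W\sqrt x\le\ep^{-1/2}$, so $|\cJ[\vp]-\cJ_\ep[\vp]|\le C_\vp\sqrt\ep$. Thus, for small $\ep$, $F^\ep_t$ satisfies \eqref{weak} up to an error $O(\sqrt\ep)$. By dominated convergence, $F_0^\ep\to F_0$ weakly, together with the moments of order at most $2$. The proof of Lemma \ref{comp} now applies as $\ep\to0$ and gives the required solution.
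\end{proof}

\section{Distance between Two Admissible Solutions}

In this section and the next we work on a bounded time interval. The constants $C,c>0$ depend only on upper bounds for $N$, $E$ and the constant $K$ of Definition \ref{def2}. Since $f(y)\ge e^{-K}f(x)$ for $0\le x-y\le1$, the mass and energy give
\begin{equation}\label{basic}
f(x)\le Cx^{-3/2},\qquad\int_x^\infty f\le C\min\{x^{-1/2},x^{-3/2}\}.
\end{equation}
We can write
\begin{equation}\label{gh}
f=g-h,\qquad h(x)=K\int_x^\infty f,
\end{equation}
where $g$ and $h$ are both non-increasing and tend to $0$ at infinity. Each of them is a positive superposition of indicators $\one_{(0,b)}$.

\begin{proposition}\label{dist}
Let $F_t,\wt F_t$ be admissible solutions with the same mass and with densities $f,\wt f$. Let $D(y,t)=(F_t-\wt F_t)((y,\infty))$ and
$$\Lambda(y,t)=\int_0^1\min\big\{1,\sqrt{\alpha/y}\big\}\,\alpha\,(f+\wt f)^2(\alpha,t)\dd\alpha .$$
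Then $\|D(t)\|_{L^1}$ is absolutely continuous, and for a.e.\ $t$
\begin{equation}\label{gron}
\frac{\rm d}{{\rm d}t}\|D(t)\|_{L^1}\le C_*\int_0^\infty\big(1+\Lambda(y,t)\big)|D(y,t)|\dd y,\qquad C_*=C_*(K,N,E).
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} By \eqref{lip} and dominated convergence, the time-integrated form of \eqref{weak} holds for all Lipschitz $\vp$. Take $\vp(x)=\int_0^x\psi$ with $\psi\in L^\infty$. Then $\int\vp\dd F_t=\int\psi(y)F_t((y,\infty))\dd y$. By Fubini's theorem the right side of \eqref{weak} equals $\int\psi j_t\dd y$, with $j_t$ jointly measurable and bounded in $L^1$. Hence $\partial_tD=j_t-\wt j_t$ in $L^1$, and $\frac{\rm d}{{\rm d}t}\|D\|_{L^1}=\int({\rm sgn}\,D)(j_t-\wt j_t)\dd y$ for a.e.\ $t$.

Fix such a $t$ and let $\psi={\rm sgn}\,D(\cdot,t)$. We may assume $\Lambda(1,t)<\infty$. The measures $F^s=sF_t+(1-s)\wt F_t$, $0\le s\le1$, also satisfy \eqref{basic} and \eqref{gh}. With the symmetric kernel $k=k_1+k_2$ of Lemma \ref{ker},
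\begin{gather*}
\frac{\rm d}{{\rm d}t}\|D\|_{L^1}=\int_0^1\!\!\int\zeta_s\dd(F_t-\wt F_t)\dd s,\\
\zeta_s(y)=2\int\cJ[\vp](y,z)\dd F^s(z)+\iint k(y,\alpha,\beta)\dd F^s(\alpha)\dd F^s(\beta).
\end{gather*}
Fix $s$. In the rest of the proof, $n$ and $f$ denote the condensate and the density of $F^s$. We split $\zeta_s$ into three parts and use two facts. First, $\int\zeta\dd(F_t-\wt F_t)=\int\zeta'D\dd y$ if $\zeta$ is locally absolutely continuous on $[0,\infty)$ and $\zeta'=O(\sqrt y)$ at infinity. Second,
\begin{equation}\label{sign}
\big(\psi(x)-\psi(y)\big)D(y)\le0\qquad\forall\,x,y .
\end{equation}

{\bf Step 2.} We treat the quadratic term. With $a=\vartheta^2(y\wedge z)$,
$$\cJ[\vp](y,z)=\frac1{\sqrt{y\vee z}}\int_0^1P\dd\vartheta,\qquad
P=\int_a^{y+z-a}\Big(\vp(x)-\frac{\vp(y)+\vp(z)}2\Big)\dd x .$$
For $z=0$ this equals $y^{-1/2}\int_0^y(y/2-x)\psi(x)\dd x$, so
$$\partial_y\cJ[\vp](y,0)=\int_0^y\frac{y+2x}{4y^{3/2}}\big(\psi(x)-\psi(y)\big)\dd x .$$
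By \eqref{sign}, its product with $D(y)$ is nonpositive. For $z<y$,
$$\partial_yP=\vp(y+z-a)-\frac{\vp(y)+\vp(z)}2-\frac{y+z-2a}2\psi(y),$$
so $P$ and $\partial_yP$ differ from their values at $z=0$ by at most $Cyz$ and $Cz$ respectively. For $y<z$ we have $|\partial_yP|\le Cz$. In both cases $|\partial_y\cJ[\vp](y,z)-\partial_y\cJ[\vp](y,0)|\le C\sqrt z$. Hence the quadratic term contributes at most $C\|D\|_{L^1}$.

{\bf Step 3.} We treat the collisions with the condensate. Since $k(y,0,0)=0$, their part of $\zeta_s$ is $2nZ_f$, where
$$Z_f(y)=\frac1{\sqrt y}\int_0^\infty f(z)\big(\vp(y+z)+\vp(|y-z|)-2\vp(y\vee z)\big)\dd z .$$
This is the three-wave form studied in \cite{KV}. Write $Z_b$ for the case $f=\one_{(0,b)}$. Direct computation gives
$$(\sqrt y\,Z_b)'=\int_{|y-b|}^{y+b}\big(\psi(x)-\psi(y)\big)\dd x,\qquad
\sqrt y\,Z_b=\int\rho(x)\psi(x)\dd x,$$
where
$$\rho(x)=\begin{cases}(y-|x-b|)_+-2x\one_{\{x<y\}}&\text{if }y<b,\\
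{\rm sgn}(x-y)\,(b-|x-y|)_+&\text{if }y>b.\end{cases}$$
In both cases $\int\rho=0$ and $\rho\le y\one_{[|y-b|,\,y+b]}$. Therefore
$$Z_b'(y)=\frac1{\sqrt y}\int\Big(\one_{[|y-b|,\,y+b]}(x)-\frac{\rho(x)}{2y}\Big)\big(\psi(x)-\psi(y)\big)\dd x ,$$
where the first bracket is nonnegative and has integral $2(y\wedge b)$. Thus $Z_b'D\le0$ and $|Z_b'|\le4(y\wedge b)/\sqrt y$.

Now superpose, using \eqref{gh}. The contribution of $g$ is nonpositive. That of $h$ is at most $C\|D\|_{L^1}$, because $y^{-1/2}\int_0^yh\le C$ by \eqref{basic}.

{\bf Step 4.} We treat the remaining collisions. Let $\bar f=g+h$, a non-increasing majorant of $f$. We claim that
\begin{equation}\label{four}
\Big|\iint_{0<\alpha<\beta}\partial_yk(y,\alpha,\beta)\sqrt{\alpha\beta}f(\alpha)f(\beta)\dd\alpha\dd\beta\Big|
\le C\int_0^\infty\min\big\{1,\sqrt{\alpha/y}\big\}\alpha\bar f(\alpha)^2\dd\alpha .
\end{equation}

Let $x_1\le x_2\le x_3$ be $y,\alpha,\beta$ in increasing order. Where $x_0>0$, the bracket in $k_2$ is at most $2x_1$ in absolute value, its first derivatives are at most $2$, and $x_0\le x_1$. Hence $\sqrt{\alpha\beta}\,|\partial_yk_2|\le4x_1/\sqrt{yx_0}$. Use $f(\beta)\le\bar f(\alpha)$ and change the variable $\beta$ to $x_0\in(0,x_1)$. We find that $k_2$ contributes at most $8y^{-1/2}\int(\alpha\wedge y)^{3/2}\bar f(\alpha)^2\dd\alpha$, as required.

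For $k_1$ we use the inequality
\begin{equation}\label{shift}
\Big|\int_a^\infty f(\beta)\big(\psi(\beta+\xi)-\psi(\beta-\xi)\big)\dd\beta\Big|\le4\xi\bar f(a),\qquad0\le\xi\le a .
\end{equation}
It is clear for indicators $\one_{(0,b)}$, and follows for $f$ from \eqref{gh}. Put $Y=\int_0^y\alpha^{3/2}\bar f^2\dd\alpha$.

If $y<\alpha$, then $\sqrt{\alpha\beta}\,\partial_yk_1=\psi(\beta-\xi)-\psi(\beta+\xi)$ with $\xi=\alpha-y$. By \eqref{shift}, this range contributes at most $4\int_y^\infty\alpha\bar f^2\dd\alpha$.

If $\alpha<y<\beta$, then $\sqrt{\alpha\beta}\,k_1=\sqrt{\alpha/y}\int_0^{y-\alpha}(\psi(\beta+\xi)-\psi(\beta-\xi))\dd\xi$. Differentiate in $y$ and apply \eqref{shift}. This range contributes at most
$$5\sqrt y\,\bar f(y)\int_0^y\sqrt\alpha\,\bar f\dd\alpha\le Cy^{-1/2}Y ,$$
since $y^{5/2}\bar f(y)^2\le CY$ and $\int_0^y\sqrt\alpha\,\bar f\dd\alpha\le Cy^{1/4}Y^{1/2}$.

If $\beta<y$, then $\sqrt{\alpha\beta}\,|\partial_yk_1|\le5\sqrt{\alpha/y}$. The inequality
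$2\bar f(\alpha)\bar f(\beta)\le(\alpha/\beta)^{5/4}\bar f(\alpha)^2+(\beta/\alpha)^{5/4}\bar f(\beta)^2$ gives
\begin{equation}\label{hardy}
\iint_{\alpha<\beta<y}\sqrt\alpha\,\bar f(\alpha)\bar f(\beta)\dd\alpha\dd\beta\le4Y .
\end{equation}
This proves \eqref{four}.

The bound $\sqrt{\alpha\beta}\,|\partial_yk_1|\le5\sqrt{\alpha/y}$ holds in all three ranges. Together with \eqref{hardy}, \eqref{basic} and $\Lambda(1,t)<\infty$, it allows us to integrate by parts in $y$ for fixed $(\alpha,\beta)$ and then use Fubini's theorem. By \eqref{basic}, the right side of \eqref{four} is at most $C(1+\Lambda(y,t))$. Adding Steps 2--4 gives \eqref{gron}.
\end{proof}

\begin{lemma}\label{crit}
In the setting of Proposition \ref{dist}, suppose that $F_{t_1}=\wt F_{t_1}$ and
\begin{equation}\label{small}
\limsup_{x\to0}\int_{t_1}^{t_2}x^2(f+\wt f)^2(x,t)\dd t<\frac1{2C_*} .
\end{equation}
Then $F_t=\wt F_t$ on $[t_1,t_2]$.
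\end{lemma}

\begin{proof}
By \eqref{small} and \eqref{basic} there is $C'<\infty$ such that
$$\int_{t_1}^{t_2}\Lambda(y,t)\dd t\le C'+\frac1{2C_*}\log\frac1y\qquad\forall\,0<y\le1 .$$
The function $\Lambda$ is non-increasing in $y$, and $|D|\le N$. So for $0<R<1/2$,
$$\frac{\rm d}{{\rm d}t}\|D\|_{L^1}\le C_*\big(1+\Lambda(R,t)\big)\|D\|_{L^1}+C_*N\int_0^R\Lambda(y,t)\dd y .$$
Gronwall's lemma gives $\|D(t)\|_{L^1}\le C''R^{-1/2}\cdot R\log(1/R)$ on $[t_1,t_2]$, with $C''$ independent of $R$. Let $R\to0$.
\end{proof}

\section{Uniqueness before and after Condensation}

It remains to verify \eqref{small}. For an admissible solution and $0<R\le1$ put
$$u(R,t)=\int\Big(1-\frac xR\Big)_+\dd F_t(x),\qquad
\Psi_R(t)=1+\sup_{R\le y\le1}\frac{u(y,t)}{\sqrt y},\qquad\Psi_0=\sup_{R>0}\Psi_R .$$
As $R\downarrow0$, the continuous functions $u(R,\cdot)$ decrease to $n$. Hence $n$ is upper semicontinuous. Admissibility and \eqref{basic} give
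\begin{equation}\label{psi}
F_t([0,y])\le C\Psi_R(t)\sqrt y,\qquad yf(y,t)\le C\Psi_R(t)\qquad\forall\,y\ge R .
\end{equation}

\begin{lemma}\label{flux}
For $0<R\le1$ and a.e.\ $t$,
\begin{equation}\label{fl}
-\kappa u(R,t)+c\,F_t([0,R/4])\big(Rf(R,t)\big)^2\le\partial_tu(R,t)\le C\sqrt R\,\Psi_R(t)^3 .
\end{equation}
\end{lemma}

\begin{proof}
Use Lemma \ref{ker} with $\vp=(R-x)_+$. Then $\int\cJ[\vp]\dd^2F_t\ge-\kappa Ru$, $k_2\ge0$, and
$$k_1=\frac{(x_2-x_1-|x_3-R|)_+}{\sqrt{x_2x_3}} .$$
If $x_1\le R/4$ and $3R/4<x_2<x_3<R$, the numerator is at least $R/4$, and $f(x_2),f(x_3)\ge e^{-K}f(R)$. This proves the lower bound.

For the upper bound, first note that $\cJ[\vp]\le(y\vee z)^{-1/2}\int_0^{y+z}\vp\le2R^{3/2}$. Next, $k_1$ vanishes unless $x_1<R$ and $x_3-x_2<R$, and $k_2$ vanishes unless $0<x_0<R$. Since $k\le6$, the region $x_2\le R$ contributes at most $CF_t([0,2R])^3$. For fixed $x_1$ and $x_2>R$, the variable $x_3$ lies in a set of measure at most $2R$, and
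$$k\le\frac{2R}{\sqrt{x_2x_3}}\Big(\frac R{x_1\vee R}\Big)^{1/2}.$$
By \eqref{psi}, this region contributes at most $CR^{5/2}\Psi_R^2\int(x_1\vee R)^{-3/2}\dd F_t(x_1)$. Again by \eqref{psi}, both contributions are at most $CR^{3/2}\Psi_R^3$.
\end{proof}

The next lemma is a version, for admissible solutions, of the iterations over energy scales in \cite{EV15,CL,LL}.

\begin{lemma}\label{cond}
There is $C_1$ with the following property. If $0<R\le1$, $m=u(R,t)>0$ and $C_1R/m^2\le1$, then $n(t+C_1R/m^2)>0$. Consequently $\Psi_0(t)<\infty$ for every $t<t_c$.
\end{lemma}

\begin{proof}
For $t\le s\le t+1$, let a hat denote multiplication by $e^{\kappa(s-t)}$. By \eqref{fl},
$$\partial_s\hat u(r,s)\ge cr^{7/2}\hat f(r,s)^3\ge0,\qquad0<r\le1 .$$
Put $R_j=2^{-j}R$, $\eta_j=2^{-j/13}/100$, $m_0=m$ and $m_{j+1}=(1-2\eta_j)m_j$. Then $m_j\ge m/2$ for all $j$.

Consider the times $s$ at which $\hat u(R_j,s)\ge m_j$ but $\hat u(R_{j+1},s)<m_{j+1}$. With $r=\eta_jR_{j+1}$, at these times
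$$\hat F_s([0,r])\le\frac{m_{j+1}}{1-\eta_j}\le(1-\eta_j)m_j,\qquad\text{so}\qquad\hat F_s((r,R_j])\ge\eta_jm_j .$$
Hence $\hat f(r,s)\ge c\eta_jmR_j^{-3/2}$ and $\partial_s\hat u(r,s)\ge c\eta_j^{13/2}m^3/R_j$. Since $\hat u(r,s)<m$, these times form an interval of length at most $C2^{-j/2}R/m^2$.

Summing over $j$, we obtain $\hat u(R_j,t+C_1R/m^2)\ge m/2$ for all $j$. This proves the first assertion. It follows that $u(R,t)^2\le C_1R/\min\{1,t_c-t\}$ for $t<t_c$ and all $R\le1$, which is the second.
\end{proof}

\begin{proposition}\label{loc}
Let $F_t,\wt F_t$ be admissible solutions with $F_{t_1}=\wt F_{t_1}$. If $n(t_1)>0$ or $\Psi_0(t_1)<\infty$, then $F_t=\wt F_t$ on $[t_1,t_2]$ for some $t_2>t_1$.
\end{proposition}

\begin{proof}
Suppose $n(t_1)>0$ and let $t_2\le t_1+1$. On $[t_1,t_2]$ we have $F_t([0,R/4])\ge e^{-\kappa}n(t_1)$. Integrate the lower bound in \eqref{fl} and let $R\to0$:
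$$ce^{-\kappa}n(t_1)\limsup_{R\to0}\int_{t_1}^{t_2}\big(Rf(R,t)\big)^2\dd t\le n(t_2)-n(t_1)+\kappa N(t_2-t_1).$$
Since $n$ is upper semicontinuous, the right side is as small as we like when $t_2$ is close to $t_1$. The same holds for $\wt F$. So \eqref{small} holds and Lemma \ref{crit} applies.

Suppose $\Psi_0(t_1)<\infty$. By the upper bound in \eqref{fl}, the continuous function $\Psi_R$ satisfies
$$\Psi_R(t)\le\Psi_0(t_1)+C\int_{t_1}^t\Psi_R(s)^3\dd s .$$
Hence $\Psi_R\le2\Psi_0(t_1)$ on an interval $[t_1,t_2]$ that does not depend on $R$. By \eqref{psi}, $xf$ is bounded there, and so is $x\wt f$. After shortening the interval, \eqref{small} holds again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Solutions are weakly continuous in time, so the set of times at which they agree is closed.

(I) We have $n(t)>0$ for all $t\ge t_1$. By Proposition \ref{loc}, the interval of agreement that starts at $t_1$ cannot have a finite right endpoint.

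(II) Let $t^*$ be the right endpoint of the interval of agreement that starts at $0$. If $t^*<t_c(F)$ or $t^*<t_c(\wt F)$, then $\Psi_0(t^*)<\infty$ by Lemma \ref{cond}, and Proposition \ref{loc} gives a contradiction. So $t^*\ge t_c(F)\vee t_c(\wt F)$. This also forces $t_c(F)=t_c(\wt F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(I) Existence and uniqueness follow from Theorems \ref{thm1} and \ref{thm2}(I). By Lemma \ref{comp}, every subsequence of $F^j$ has a further subsequence converging to an admissible solution with datum $F_0$. That solution must be $F$.

(II) The proof of Theorem \ref{thm1} gives existence for every $f_0\in X_K$. For $T,m\in{\mathbb N}$ and a datum $F_0$, consider the conservative solutions on $[0,T]$ that start from $F_0$ and satisfy the conditions of Definition \ref{def2} with constant $m$. Let $\phi_{T,m}(F_0)$ be the diameter of this set for the distance $\sup_{t\le T}{\sf d}$, or $0$ if the set is empty. By Lemma \ref{comp}, $\phi_{T,m}$ is upper semicontinuous under weak convergence of the datum. Hence
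$$O_{T,m}=\{f_0\in X_K:\phi_{T,m}(f_0\sqrt x\dd x)<1/m\}$$
is open in $X_K$.

It is also dense. Given $f_0\in X_K$ and $\eta>0$, the functions $f_0+\frac32\eta j^{3/2}\one_{(0,1/j)}$ lie in $X_K$, within distance $2\eta$ of $f_0$. As $j\to\infty$, the corresponding measures converge weakly to a datum with condensate $\eta$. At that datum $\phi_{T,m}=0$, by the proof of Theorem \ref{thm2}(I). So these functions belong to $O_{T,m}$ for large $j$.

By Baire's theorem, $\bigcap_{T,m}O_{T,m}$ is a dense $G_\delta$ subset of $X_K$. Two admissible solutions with the same datum in this set are within $1/m$ of each other on $[0,T]$, for every $T$ and all large $m$. Hence they coincide.
\end{proof}

\section{Appendix}

\noindent{\bf 6.1. The collision kernels.} The following facts are essentially known. Parts (II) and (III) are the symmetrization and convex-positivity of \cite{Lu13,EV15,CL}.

\begin{lemma}\label{ker}
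Let $\vp$ be locally Lipschitz on $[0,\infty)$.

{\rm(I)} $W\sqrt x\le(y\vee z)^{-1/2}$. With $\|\vp'\|=\|\vp'\|_{L^\infty(0,y+z)}$,
\begin{equation}\label{lip}
|\cK[\vp]|\le2\|\vp'\|,\qquad|\cJ[\vp]|\le\|\vp'\|(y+z)^{3/2}.
\end{equation}

{\rm(II)} For Lipschitz $\vp$, $\int\cK[\vp]\dd^3F=\frac13\int k\dd^3F$. Here $k=k_1+k_2$ is symmetric, and for $x_1\le x_2\le x_3$, with $\xi=x_2-x_1$ and $x_0=(x_1+x_2-x_3)_+$,
\begin{align*}
k_1&=\frac{\vp(x_3+\xi)+\vp(x_3-\xi)-2\vp(x_3)}{\sqrt{x_2x_3}},\\
k_2&=\frac{\sqrt{x_0}}{\sqrt{x_1x_2x_3}}\big(\vp(x_0)+\vp(x_3)-\vp(x_1)-\vp(x_2)\big).
\end{align*}
We set $k_1=0$ if $x_2=0$, and $k_2=0$ if $x_1=0$.

{\rm(III)} If $\vp$ is nonnegative, non-increasing and convex, then $k_1,k_2\ge0$ and $\int\cJ[\vp]\dd^2F\ge-\sqrt{NE}\int\vp\dd F$.
\end{lemma}

\begin{proof}
Let $x_1\le x_2\le x_3$ be $x,y,z$ in increasing order. The first bound in (I) is immediate. If $W\ne0$, then $W\le(x_2x_3)^{-1/2}$ and $|\Delta\vp|\le2\|\vp'\|\min\{|x-y|,|x-z|\}\le2\|\vp'\|x_2$. This gives \eqref{lip}.

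For (II), add $\cK[\vp]$ over the three choices of $x$ among $x_1,x_2,x_3$. The choices $x_1$ and $x_2$ both have $W=(x_2x_3)^{-1/2}$ whenever $\Delta\vp\ne0$, and together they give $k_1$. The choice $x_3$ gives $k_2$.

In (III), $k_1,k_2\ge0$ by convexity. For $y<z$, $\Delta\vp$ can be negative only when $y<x<z$, and there $\Delta\vp\ge-\vp(y)$. Hence $\cJ[\vp]\ge-\frac12(\vp(y)\sqrt z+\vp(z)\sqrt y)$. Now use $M_{1/2}\le\sqrt{NE}$.
\end{proof}

\noindent{\bf 6.2. A property of the modulus.}

\begin{lemma}\label{dich}
Let $\sA(s)=\Omega(\eta+Ks)$ with $K,\eta>0$. Let $0<z<x$, $d=x-z$, $A=\sA(d)$ and $B=\sA(x)$. If $B(B-A)>1/14$, then $72B^7d\le(1-1/A)z$.
\end{lemma}

\begin{proof}
Put $\gamma=10^{-3}$, $s=\eta+Kd$ and $s'=\eta+Kx$. Then
$$\gamma\log\frac{1+s'}{1+s}=B^3-A^3\ge B^2(B-A)\ge\frac B{14} .$$
Moreover
$$\frac zd\ge\frac{s'-s}s\ge\frac{1+s}s\big(e^{B/(14\gamma)}-1\big),\qquad
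1-\frac1A\ge\frac{A^3-1}{3A^3}\ge\frac{\gamma s}{3B^3(1+s)} .$$
Multiplying these inequalities,
$$\Big(1-\frac1A\Big)\frac zd\ge\frac\gamma{3B^3}\cdot\frac1{10!}\Big(\frac B{14\gamma}\Big)^{10}\ge72B^7 .\qedhere$$
\end{proof}

\begin{thebibliography}{99}
\bibitem{BE} M. Briant, A. Einav, On the Cauchy problem for the homogeneous Boltzmann-Nordheim equation for bosons: local existence, uniqueness and creation of moments. J. Stat. Phys. 163 (2016), 1108--1156.
\bibitem{Cai} S. Cai, On the spatially homogeneous Boltzmann equation for Bose-Einstein particles with balanced potentials. arXiv:2101.00144.
\bibitem{CL} S. Cai, X. Lu, The spatially homogeneous Boltzmann equation for Bose-Einstein particles: rate of strong convergence to equilibrium. J. Stat. Phys. 175 (2019), 289--350.
\bibitem{CL2} S. Cai, X. Lu, Convergence and non-convergence to Bose-Einstein condensation. J. Math. Phys. 67 (2026); arXiv:2501.10073.
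\bibitem{E1} M. Escobedo, Local classical solutions of a three excitations kinetic system for a homogeneous condensed gas of bosons. arXiv:2208.05790.
\bibitem{E2} M. Escobedo, Local classical solutions of a kinetic equation for three waves interactions in presence of a Dirac measure at the origin. arXiv:2505.00267.
\bibitem{EV14} M. Escobedo, J. J. L. Vel\'azquez, On the blow up and condensation of supercritical solutions of the Nordheim equation for bosons. Comm. Math. Phys. 330 (2014), 331--365.
\bibitem{EV15} M. Escobedo, J. J. L. Vel\'azquez, Finite time blow-up and condensation for the bosonic Nordheim equation. Invent. Math. 200 (2015), 761--847.
\bibitem{FL} N. Fournier, Ph. Lauren\c cot, Well-posedness of Smoluchowski's coagulation equation for a class of homogeneous kernels. J. Funct. Anal. 233 (2006), 351--379.
\bibitem{FM} N. Fournier, C. Mouhot, On the well-posedness of the spatially homogeneous Boltzmann equation with a moderate angular singularity. Comm. Math. Phys. 289 (2009), 803--824.
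\bibitem{KV} A. H. M. Kierkels, J. J. L. Vel\'azquez, On the transfer of energy towards infinity in the theory of weak turbulence for the nonlinear Schr\"odinger equation. J. Stat. Phys. 159 (2015), 668--712.
\bibitem{KNV} A. Kiselev, F. Nazarov, A. Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation. Invent. Math. 167 (2007), 445--453.
\bibitem{LiLu} W. Li, X. Lu, Global existence of solutions of the Boltzmann equation for Bose-Einstein particles with anisotropic initial data. J. Funct. Anal. 276 (2019), 231--283.
\bibitem{Lu04} X. Lu, On isotropic distributional solutions to the Boltzmann equation for Bose-Einstein particles. J. Stat. Phys. 116 (2004), 1597--1649.
\bibitem{Lu13} X. Lu, The Boltzmann equation for Bose-Einstein particles: condensation in finite time. J. Stat. Phys. 150 (2013), 1138--1176.
\bibitem{Lu14} X. Lu, The Boltzmann equation for Bose-Einstein particles: regularity and condensation. J. Stat. Phys. 156 (2014), 493--545.
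\bibitem{LL} S. Luo, J.-G. Liu, Bose-Einstein condensation without an initial low-energy concentration assumption. arXiv:2609.01436.
\bibitem{No} L. W. Nordheim, On the kinetic method in the new statistics and its application in the electron theory of conductivity. Proc. Roy. Soc. London A 119 (1928), 689--698.
\bibitem{Ol} O. A. Oleinik, Discontinuous solutions of non-linear differential equations. Uspekhi Mat. Nauk 12 (1957), no. 3, 3--73.
\bibitem{Or} W. Orlicz, Zur Theorie der Differentialgleichung $y'=f(x,y)$. Bull. Acad. Polon. Sci. S\'er. A (1932), 221--228.
\bibitem{ST} D. V. Semikoz, I. I. Tkachev, Kinetics of Bose condensation. Phys. Rev. Lett. 74 (1995), 3093--3097.
\bibitem{Sp} H. Spohn, Kinetics of the Bose-Einstein condensation. Physica D 239 (2010), 627--634.
\bibitem{UU} E. A. Uehling, G. E. Uhlenbeck, Transport phenomena in Einstein-Bose and Fermi-Dirac gases. I. Phys. Rev. 43 (1933), 552--561.
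\end{thebibliography}

\end{document}
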